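# Higher cohomology of Radon transforms on generalized flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Radon transform between two generalized flag manifolds of a simple group, applied to the $\mathcal D$-module induced from an equivariant line bundle. Marastoni and Tanisaki left open whether this transform is always concentrated in degree zero in the extremal case. We settle the question for arbitrary parabolic subgroups and for a larger class of line bundles. The higher cohomology vanishes except in exactly ten cases, all extremal and all of type $E_8$. In one of them we identify $H^1$ explicitly.

## Introduction

Let $G$ be a simply connected simple algebraic group over $\mathbb C$, with simple roots $\alpha_i$ $(i\in I_0)$ numbered as in Bourbaki. Two distinct subsets $I,J\subset I_0$ determine parabolic subgroups and a correspondence of flag manifolds
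$$X_I\overset f\longleftarrow X_{I\cap J}\overset g\longrightarrow X_J .$$
For the irreducible equivariant vector bundle $\mathcal O_{X_I}(\lambda)$ of highest weight $\lambda$, put $\mathcal{DO}_{X_I}(\lambda)=\mathcal D_{X_I}\otimes\mathcal O_{X_I}(\lambda)$. We are concerned with its Radon transform
$$R(\lambda)=\underline g_*\underline f^{-1}\mathcal{DO}_{X_I}(\lambda).$$
For the background see Baston–Eastwood [BE] and D'Agnolo–Schapira [DS]. Particular correspondences are treated by Tanisaki [Ta] and Morita–Tanisaki [MoT], and transforms along other orbits by Yahiro [Ya].

Marastoni–Tanisaki [MT] attach to $\lambda$ a subset $\Gamma(\lambda)$ of the Weyl group and two functions $\ell,m$ on it. Their main theorem computes $R(\lambda)$ in the Grothendieck group, and shows that $R(\lambda)$ lies in degree zero *provided* $\ell\ge m$ on $\Gamma(\lambda)$. Under the condition
$$(\lambda+\rho)(\alpha^\vee)<0\qquad(\alpha\in\Delta_J^+\setminus\Delta_I)\tag{0.1}$$
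it also gives a canonical morphism
$$\Phi:\mathcal{DO}_{X_J}((w_Jw_{I\cap J})\circ\lambda)\to H^0(R(\lambda)).$$

Condition (0.1) holds when $\lambda$ is *extremal*, that is, when $f^*\mathcal O_{X_I}(\lambda)\otimes\Omega_g$ is the pull-back of a line bundle on $X_J$. For extremal $\lambda$, concentration in degree zero is stated in [MT] for maximal parabolic subgroups of classical groups, and the general case is left open. Our main result is the following.

**Theorem 0.1.** *Assume that $\mathcal O_{X_I}(\lambda)$ is invertible and that (0.1) holds. Then $H^p(R(\lambda))=0$ for all $p\neq0$, unless $G$ is of type $E_8$, $\lambda$ is extremal, and $(I,J)$ is one of the following ten pairs:*

(a) $\{1,3,4,5\}\subset I\subset\{1,3,4,5,7,8\}$ *and* $\{2,4,6,7,8\}\subset J\subset\{1,2,4,6,7,8\}$;

(b) $\{3,4,5,6\}\subset I\subset\{3,4,5,6,8\}$ *and* $J=\{1,2,4,5,7,8\}$.

*In these ten cases $H^1(R(\lambda))\neq0$, and $H^p(R(\lambda))=0$ for $p\ne0,1$.*

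As a consequence, the criteria for $\Phi$ in [MT, Theorem 2.13] need neither extremality nor a vanishing hypothesis.

**Theorem 0.2.** *Keep the assumptions of Theorem 0.1 and exclude the ten exceptions.*

(i) *$\Phi$ is an epimorphism if and only if $\ell(x)>m(x)$ for all $x\in\Gamma(\lambda)\setminus\{1\}$. In type $A$ this is always so.*

(ii) *$\Phi$ is an isomorphism if and only if $\Gamma(\lambda)=\{1\}$.*

We do not determine the kernel and cokernel of $\Phi$ in general.

In §2 we reduce both theorems to an inequality between two sets of roots, which is proved by hand in §3. Proposition 2.1 adapts an argument of [MT]. For classical groups we use Durfee squares and the Tits form of type $A$, an idea taken from Sutar's work on quivers [Su]. In type $A$, closely related vanishing theorems for coherent cohomology are due to Kato [Kt]; see also Grantcharov [Gr]. We cite [MT] in its arXiv version. The abstract of the journal version announces a study of maximal parabolic subgroups without restriction to classical groups, and we claim no novelty for extremal weights when both parabolic subgroups are maximal.

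## 1. Preliminaries

### 1.1. Notation

We write $\Delta,\Delta^+,W,\rho,\varpi_i$ for the roots, the positive roots, the Weyl group, the half sum of positive roots and the fundamental weights. We put $w\circ\lambda=w(\lambda+\rho)-\rho$, and $(\,,)$ is an invariant inner product, with $(\alpha,\alpha)=2$ in the simply laced case. A subset $I\subset I_0$ gives a subsystem $\Delta_I$, its Weyl group $W_I$ with longest element $w_I$, and $X_I=G/P_I$.

Throughout, $\lambda$ is an integral weight with $\lambda(\alpha_i^\vee)\ge0$ for $i\in I$. The bundle $\mathcal O_{X_I}(\lambda)$ is invertible when all these numbers are zero. Set
$$K=I\cap J,\qquad \gamma=\sum_{\alpha\in\Delta_J^+\setminus\Delta_I}\alpha=w_K\rho-w_J\rho .$$
In the invertible case, $\lambda$ is extremal exactly when $(\lambda+\gamma)(\alpha_j^\vee)=0$ for all $j\in J$.

By Kashiwara [Ka], taking the fiber at the base point is an equivalence from quasi-$G$-equivariant $\mathcal D_{X_J}$-modules to $(\mathfrak g,P_J)$-modules. It sends $\mathcal{DO}_{X_J}(\mu)$ to the generalized Verma module $M_J(\mu)$. We identify the two categories, and write $L(\mu)$ for the simple quotient of $M_J(\mu)$.

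### 1.2. A spectral sequence

For $x\in W$ put $N_x=x\Delta^-\cap\Delta^+$. This set has $\ell(x)$ elements, and their sum is $\rho-x\rho$. Define
$$\Gamma=\{x\in W_I: N_x\cap\Delta_K=\emptyset\},\qquad \Gamma(\lambda)=\{x\in\Gamma:(x(\lambda+\rho),\alpha)\neq0\ \text{for all }\alpha\in\Delta_J\}.$$
For $x\in\Gamma(\lambda)$, let $\lambda_x$ be the $J$-dominant weight in $W_J\circ(x\circ\lambda)$, and let
$$m(x)=\sharp\{\alpha\in\Delta_J^+\setminus\Delta_I:(x(\lambda+\rho),\alpha)>0\}.$$

We use the following facts from [MT, Lemma 1.4 and §2.2].

- $H^p(R(\lambda))=0$ for $p<0$.
- $\underline f^{-1}\mathcal{DO}_{X_I}(\lambda)$ has a left resolution $\mathcal N_\bullet$ with $\mathcal N_k=\bigoplus_{x\in\Gamma,\ \ell(x)=k}\mathcal{DO}_{X_K}(x\circ\lambda)$.
- $\underline g_*\mathcal{DO}_{X_K}(x\circ\lambda)$ is $M_J(\lambda_x)[-m(x)]$ if $x\in\Gamma(\lambda)$, and is zero otherwise.

They yield a spectral sequence
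$$E_1^{-k,q}=\bigoplus_{x\in\Gamma(\lambda),\ \ell(x)=k,\ m(x)=q}M_J(\lambda_x)\ \Longrightarrow\ H^{q-k}(R(\lambda)).\tag{1.1}$$
Deleting $\mathcal N_0$ from the resolution gives a distinguished triangle
$$\underline g_*\mathcal N_0\to R(\lambda)\to R_+(\lambda)\xrightarrow{+1},\tag{1.2}$$
and $R_+(\lambda)$ is computed by (1.1) without the term $x=1$. Under (0.1) we have $1\in\Gamma(\lambda)$ and $m(1)=0$, and the first arrow of (1.2) induces $\Phi$.

## 2. Cohomology of Radon transforms

### 2.1. The top degree

**Proposition 2.1.** *For arbitrary $\lambda$, we have $R(\lambda)=0$ if and only if $\Gamma(\lambda)=\emptyset$. Otherwise the largest $p$ with $H^p(R(\lambda))\ne0$ is $\max_{x\in\Gamma(\lambda)}(m(x)-\ell(x))$. The same holds for $R_+(\lambda)$ and $\Gamma(\lambda)\setminus\{1\}$.*

*Proof.* Let $N(\mu)$ be the number of $\alpha\in\Delta^+$ with $(\mu+\rho,\alpha)<0$. This is the length of the shortest $w$ for which $w^{-1}(\mu+\rho)$ is dominant. Hence, by [BGG], if $L(\mu)$ is a subquotient of $M_J(\mu')$ then $N(\mu)\ge N(\mu')$. Since $W_I$ permutes $\Delta^+\setminus\Delta_I$ and $W_J$ permutes $\Delta^+\setminus\Delta_J$, we have
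$$N(\lambda_x)=N(\lambda)+\ell(x)+m(x)-\sharp(\Delta^+_J\setminus\Delta_I).$$

Let $x$ attain the maximum $r$ of $m-\ell$. All terms of (1.1) of total degree $>r$ vanish, so no nonzero differential leaves the position of $x$. The differential $d_s$ arriving there starts at a position where $\ell+m$ is larger by $2s-1$. Its source therefore has no subquotient $L(\lambda_x)$. Thus $L(\lambda_x)$ survives in $H^r$. ∎

### 2.2. Admissible pairs

Let $T=\{\alpha\in\Delta^+:y\alpha\in\Delta^-\}$ be the inversion set of some $y\in W$. Let $B=\{i:\alpha_i\in T\}$, and let $\Sigma\subset I_0$ be the union of the supports of the roots in $T$; this is also the support of $y$. Let $U$ be the set of positive roots whose support is disjoint from $B$ and is not contained in $\Sigma$.

**Definition 2.2.** A pair $(S,T)$ with $S\subset U$ is *admissible* if the sums $\sigma=\sum_{\beta\in S}\beta$ and $\tau=\sum_{\alpha\in T}\alpha=\rho-y^{-1}\rho$ satisfy
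$$(\sigma+\tau,\alpha)\le0\qquad(\alpha\in T).$$

We abbreviate $\alpha_2+\alpha_4+\alpha_5$ to $[245]$, and so on. The next statement is proved in §3.

**Theorem 2.3.** *Every admissible pair satisfies $|S|\ge|T|$, apart from the following two pairs in type $E_8$:*
$$\begin{aligned}S_a&=\{[5],[45],[345],[1345]\},&T_a&=\{[2],[24],[6],[67],[678]\},\\ S_b&=\{[56],[456],[345],[3456]\},&T_b&=\{[1],[2],[24],[7],[78]\}.\end{aligned}$$
*In type $A$ the inequality is strict whenever $T\neq\emptyset$.*

For both exceptional pairs $\sigma+\tau=\varpi_5-\varpi_3$, which is orthogonal to $T$.

*Proof of Theorem 0.1.* Put $\eta=-w_K(\lambda+\rho)-\rho$. This weight vanishes on the coroots of $K$, is $J$-dominant by (0.1), and agrees with $-(\lambda+\gamma)$ on the coroots of $J$.

Let $x\in\Gamma(\lambda)$ and $S=w_KN_x\subset\Delta_I^+\setminus\Delta_J$. Since $x$ fixes $\lambda$,
$$v:=-w_Kx(\lambda+\rho)=\rho+\eta+\sigma .$$
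The weight $v$ is $J$-regular and positive on $\Delta_K^+$. Choose $y\in W_J$ with $yv$ $J$-dominant. Its inversion set is $T=\{\alpha\in\Delta^+_J:(v,\alpha)<0\}$, so $|S|=\ell(x)$ and $|T|=m(x)$. We have $B\subset J\setminus I$ and $\Sigma\subset J$, whence $S\subset U$. As $yv-\rho$ is $J$-dominant,
$$(\eta+\sigma+\tau,\alpha)=(yv-\rho,y\alpha)\le0\qquad(\alpha\in T).\tag{2.1}$$
So $(S,T)$ is admissible. By Theorem 2.3 and Proposition 2.1, $H^p(R(\lambda))=0$ for $p\ge2$, and $H^1(R(\lambda))\ne0$ exactly when some $x$ produces an exceptional pair.

Suppose this happens. By (2.1), $\eta$ vanishes on $\Sigma$. Every vertex outside $\Sigma$ lies in the support of a root of $S$, hence in $I$. Thus $\eta$ vanishes on $J$, and $\lambda$ is extremal.

For $(S_a,T_a)$ we have $1,3,4,5\in I$ and $2,6\notin I$, and also $2,4,6,7,8\in J$ and $5\notin J$. The values of $\rho+\sigma$ on $\alpha_1,\dots,\alpha_8$ are
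$$(1,-2,1,1,6,-3,1,1).$$
Since $\rho+\sigma$ is orthogonal to $[234]$, we get $3\notin J$. This is (a).

For $(S_b,T_b)$ we have $3,4,5,6\in I$ and $1,2,7\notin I$, and also $1,2,4,7,8\in J$. The values are
$$(-1,-2,2,1,3,3,-2,1).$$
The root $[1234]$ shows that $3\notin J$. Now $S$ is the part of $\Delta_I^+\setminus\Delta_J$ on which $w_Kx\rho$ is negative, and it contains $[345]$ but neither $[3]$ nor $[45]$. Hence $5\in J$. Then $[56]\in S$ gives $6\notin J$. This is (b).

Conversely, let $\lambda$ be extremal. In case (a) take $x=s_5s_4s_3s_1$, for which $N_x=w_KN_x=S_a$. In case (b) take $x=s_3s_6s_5s_4$, for which $N_x=\{[3],[6],[56],[3456]\}$ and $w_KN_x=S_b$. The displayed values show that $x\in\Gamma(\lambda)$, $\ell(x)=4$ and $m(x)=5$. ∎

*Proof of Theorem 0.2.* By (1.2) and Theorem 0.1, the only possible cohomology of $R_+(\lambda)$ is $H^{-1}=\operatorname{Ker}\Phi$ and $H^0=\operatorname{Coker}\Phi$. Apply Proposition 2.1, and in type $A$ the strict inequality of Theorem 2.3. ∎

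**Remark 2.4.** Neither assumption of Theorem 0.1 can be dropped. If $I=\emptyset$ and $\lambda=0$, then $m(1)=|\Delta_J^+|>0$. In type $A_3$ with $I=\{3\}$, $J=\{1,2\}$ and $\lambda=-2\varpi_1-2\varpi_2+2\varpi_3$, condition (0.1) holds but $m(s_3)=2$.

### 2.3. An exceptional transform

**Proposition 2.5.** *In type $E_8$, let $I=I_0\setminus\{2,6\}$ and $J=I_0\setminus\{3,5\}$, and let $\lambda=-3\varpi_2-4\varpi_6$ be the extremal weight. If $\pi:X_J\to X_{I_0\setminus\{5\}}$ is the projection, then*
$$H^1(R(\lambda))\simeq\underline\pi^{-1}\mathcal{DO}_{X_{I_0\setminus\{5\}}}(-5\varpi_5).$$

*Proof.* Here $\sharp(\Delta_J^+\setminus\Delta_I)=5$, so $m(x)\le5$, with equality exactly when $x\circ\lambda$ is $J$-dominant. Pairing with $\alpha_6$ shows that this forces $N_x\supset S_a$. For $\ell(x)=4$ we get $x\circ\lambda=-5\varpi_5$. For $\ell(x)=5$ the remaining root of $N_x$ must be simple and outside $\Delta_K$, so it is $\alpha_3$. By (1.1), $H^1(R(\lambda))$ is the cokernel of a map
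$$M_J(-5\varpi_5-\alpha_3)\to M_J(-5\varpi_5).$$

By the standard estimates for smooth inverse images and proper direct images (see [DS]), the characteristic variety of $R(\lambda)$ lies in the image of the conormal bundle of $X_K\subset X_I\times X_J$. That bundle has dimension $107+110<\dim T^*X_J$, so the map above is nonzero. The weight space of the target of weight $-5\varpi_5-\alpha_3$ is a line, and the quotient by the submodule it generates is $M_{J\cup\{3\}}(-5\varpi_5)$. ∎

## 3. Admissible pairs for simple groups

In this section we prove Theorem 2.3. Fix an admissible pair with $T\ne\emptyset$, and put $\ell=|S|$ and $m=|T|$.

### 3.1. General estimates

A *component* is a connected component $C$ of $\Sigma$, and $T_C=T\cap\Delta_C$. We write $n_i=n_i(\beta)$ for the coefficient of $\alpha_i$ in $\beta$, and say that $\beta$ *contains* $i$ if $n_i>0$. Every root of $T$ contains a vertex of $B$. If $\alpha\in T$, $i\notin B$ and $\alpha-\alpha_i\in\Delta^+$, then $\alpha-\alpha_i\in T$.

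For $b\in B$ put $d_b=-\sigma(\alpha_b^\vee)$. In the simply laced case this is the number of roots of $S$ whose support is adjacent to $b$.

A *test vector* is a nonnegative linear combination $h$ of roots of $T$. Its *value* at $\beta\in U$ is $-(\beta,h)$, and its *excess* is
$$\operatorname{ex}(h)=\sum_{\beta\in S}\max\{0,-(\beta,h)-1\}.$$

**Lemma 3.1.** (i) *For a test vector $h$ we have $\ell\ge(\tau,h)-\operatorname{ex}(h)$. If equality holds, all values of $h$ on $S$ are $\geq1$. In the simply laced case, $\ell\ge(\tau,\alpha)$ for every $\alpha\in T$.*

(ii) *We have $d_b\ge\tau(\alpha_b^\vee)\ge2$ for $b\in B$, and for each component $C$*
$$\sum_{b\in B\cap C}d_b\ \ge\sum_{b\in B\cap C}\tau(\alpha_b^\vee)\ \ge\ |C|+|B\cap C|.\tag{3.1}$$

*Proof.* (i) follows from $(\tau,h)\le-(\sigma,h)\le\ell+\operatorname{ex}(h)$.

For (ii), note that $\tau(\alpha_b^\vee)=1+\operatorname{ht}(-y\alpha_b^\vee)$. If $j\in C$, then $y^{-1}\varpi_j\ne\varpi_j$, so $y^{-1}\varpi_j$ is not dominant. Hence $-y\alpha_b$ contains $j$ for some $b\in B\cap C$. ∎

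### 3.2. The cases $(A_n)$, $(B_n)$, $(C_n)$, $(D_n)$

Use the usual coordinates $\varepsilon_1,\dots,\varepsilon_n$, with $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$; in type $A$ the rank is then $n-1$. In type $D$ we normalize by the diagram automorphism as follows. If $\Sigma$ contains just one of $n-1,n$, it contains $n-1$. If $\Sigma$ contains both and $B$ contains just one, then $B$ contains $n$.

Cut $\{1,\dots,n\}$ into *blocks* between $i$ and $i+1$ whenever $i\notin\Sigma$. Cut the blocks into *runs* whenever $i\in B$. Each root of $T$ involves the indices of a single block, and we ignore blocks carrying no such root. If $n\in\Sigma$, the last block is called *terminal*. All other blocks are *ordinary*. We call the pair *special* if the type is $D$, $n\notin\Sigma$ and $n-1\in B$.

A root $\varepsilon_i-\varepsilon_j\in U$ does not lie within one block and crosses no vertex of $B$. If there is a terminal block, $U$ has no other roots. In the special case, the other roots of $U$ are of the form $\varepsilon_i+\varepsilon_n$ with $B\cap[i,n-2]=\emptyset$. In the remaining cases they involve only indices larger than $\max B$.

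Put $\nu=\sigma+\tau$ and write $\sigma(P)=\sum_{i\in P}\sigma_i$, and similarly for $\tau$ and $\nu$.

**Lemma 3.2.** *Consider a block carrying $t$ roots of $T$.*

(i) *If it is ordinary, it has two or three runs. There are subsets $P$ of the first run and $Q$ of the last, of sizes $p,q\ge1$, such that*
$$\sigma(Q)-\sigma(P)\ge t+p^2-pq+q^2 .$$
*For the last block of a special pair, if it has three runs, the right side is to be lowered by $p$.*

(ii) *If it is terminal, there is a subset $P$ of the first run, of size $p$, with $-\sigma(P)\ge t+\binom p2$.*

*Proof.* (i) On an interior run we have $\sigma_i=0$, except that $\sigma_i\in\{0,1\}$ on the run just before $\{n\}$ in the special case. Since $d_b\ge2$, two interior runs cannot be adjacent.

With two runs, the roots of $T$ in the block form a Young diagram. Let $p=q$ be the side of its Durfee square, and let $P,Q$ be the indices of its diagonal roots. Then $\nu(P)\le\nu(Q)$ and $\tau(P)-\tau(Q)=t+p^2$, as required.

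With three runs, let $k$ and $k'$ be the first and last indices of the middle run. Put
$$P=\{i:\varepsilon_i-\varepsilon_k\in T\}\supset P'=\{i:\varepsilon_i-\varepsilon_{k'}\in T\},$$
$$Q=\{j:\varepsilon_{k'}-\varepsilon_j\in T\}\supset Q'=\{j:\varepsilon_k-\varepsilon_j\in T\},$$
with $p'=|P'|$ and $q'=|Q'|$. Every $\varepsilon_i-\varepsilon_j\in T$ in the block has $i\in P$ or $j\in Q$, and all pairs in $P\times Q'$ and $P'\times Q$ give roots of $T$. Hence
$$\tau(P)-\tau(Q)\ge t+pq'+p'q-p'q'.$$
Admissibility gives $\nu_i\le\nu_k=\sigma_k+q'-p$ on $P$, and $\nu_j\ge\nu_{k'}\ge q-p'$ on $Q$. Adding these inequalities,
$$\sigma(Q)-\sigma(P)\ge t+p^2+q^2-p'q'-p\sigma_k .$$

(ii) Put $v=y^{-1}\rho$. If there is only one run, take for $P$ the indices of the block with $v_i\le0$. Then $\sum_{i\in P}\varepsilon_i$ is a test vector, so $\nu(P)\le0$. Moreover $\tau(P)\ge t+\binom p2$.

Otherwise let $k$ be the first index after the first run. Then $\sigma_j=0$ for $j\ge k$, so no $\alpha_b$ with $b\in B$ involves only such indices. Thus $v_k\ge|v_j|$ for $j\ge k$, after changing the sign of $\varepsilon_n$ if necessary when the type is $D$ and $k=n$. Inside the first run put $P=\{i:v_i<v_k\}$ and $P'=\{i:v_i<-v_k\}$. Then $\tau(P)\ge t+\binom{p'}2$, and $\nu_i\le\nu_k=p'-p$ on $P$. Finally, $\binom{p'}2+p(p-p')\ge\binom p2$. ∎

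List the numbers $p,q$ of the successive blocks as $u_1,\dots,u_s$, where a terminal block contributes only $p$. Put $u_0=0$ and
$$D=\tfrac12\sum_{i=1}^s(u_i-u_{i-1})^2\ \ge\ \tfrac12u_s .$$
Add the inequalities of Lemma 3.2. A root $\varepsilon_i-\varepsilon_j\in S$ contributes at most $1$ to the left side, unless it joins the set $Q$ of one block to the set $P$ of the next, in which case it contributes $2$.

If there is a terminal block, we obtain $\ell\ge m+D-\frac12u_s\ge m$. Otherwise we obtain
$$\ell\ge m+D+\tfrac12u_s^2-w,$$
where $w$ accounts for the other roots of $U$.

In type $A$ we have $w=0$, so $\ell>m$. In the other non-special cases $w\le\binom{u_s+1}2$, since only roots with all indices in the last $Q$ contribute $2$. So $\ell\ge m$.

In the special case $u_s=1$. If the last block has two runs, then $u_{s-1}=1$ and we may take $w=u_{s-2}$. If it has three, we may take $w=u_{s-1}$. Either way $D\ge\frac12w+\frac12(w-1)^2$, and hence $\ell-m\ge\frac12(w-1)(w-2)\ge0$.

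### 3.3. The cases $(G_2)$ and $(F_4)$

Since $S\neq\emptyset$, we have $\Sigma\ne I_0$, and we may assume $m\ge2$. This disposes of $G_2$.

In $F_4$, a root of $U$ contributes $n_2$, $n_1+n_3$, $2n_2+n_4$, $n_3$ to $d_1,d_2,d_3,d_4$ respectively. The condition $d_b\ge2$ forces $|B|=1$ or $B=\{1,4\}$. We apply (3.1) in each case.

- $B=\{1\}$. If $3\in\Sigma$ then $d_1\le3$, which is impossible. So $m=2\le d_1\le\ell$.
- $B=\{2\}$. Here $|\Sigma|\ge2$ gives $d_2\le2$, which is impossible.
- $B=\{3\}$. If $2\in\Sigma$ then $d_3\le3$, so $\Sigma=\{2,3\}$; but then $\tau(\alpha_3^\vee)=4$. So $\Sigma=\{3,4\}$ and $m=2$, and $d_3\ge3$ gives $\ell\ge2$.
- $B=\{4\}$. If $\Sigma=\{3,4\}$, then $m=2$ and $d_4\geq3$ gives $\ell\ge2$. If $\Sigma=\{2,3,4\}$, the available contributions to $d_4$ are $1,2,2$, whereas $\tau(\alpha_4^\vee)$ is $5$ for $m=3$ and $6$ for $m=4,5$. So $m=3\le\ell$.
- $B=\{1,4\}$. Here $2\notin\Sigma$ and $\ell\ge2$. If $m>2$ then $T=\{[1],[4],[34]\}$, and admissibility at $[4]$ and $[34]$ forces $[2],[23],[233]\in S$.

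### 3.4. The cases $(E_6)$, $(E_7)$, $(E_8)$

An admissible pair in $E_6$ or $E_7$ is also one in $E_8$, and both exceptional pairs involve the vertex $8$. So we work in $E_8$. Its diagram is the chain $1,3,4,5,6,7,8$ with $2$ attached to $4$.

We need some information on the sets $T_C$. If $C$ is a chain, we regard the corresponding factor of $y$ as a permutation, so that $(\tau,\varepsilon_i-\varepsilon_j)=j-i+y(i)-y(j)$.

**Lemma 3.3.** *Let $C$ be a component.*

(i) *Let $C$ be a chain with $B\cap C=\{b\}$. Then $T_C$ is a Young diagram $\kappa$, whose box $(i,j)$ is the root extending $i-1$ steps to one side of $b$ and $j-1$ steps to the other. The product of this root with $\tau$ is $\kappa_i+\kappa'_j$. In particular:*

- *If $\kappa$ is a hook, then $(\tau,\alpha_b)=|T_C|+1=|C|+1$. If $b$ is an end of $C$, every root of $T_C$ has this product with $\tau$.*
- *Otherwise the sum $h_b$ of the boxes $(1,1)$ and $(2,2)$ satisfies $(\tau,h_b)=|T_C|+4-z_0$, where $z_0$ counts the boxes with $i,j\ge3$.*

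(ii) *Let $C$ be a chain whose simple roots in $T$ are $\varepsilon_1-\varepsilon_2$ and $\varepsilon_r-\varepsilon_{r+1}$, with $r\geq2$. Then $\alpha=\varepsilon_1-\varepsilon_{r+1}$ lies in $T$, and $(\tau,\alpha)=|T_C|+1-z$, where $z$ counts the $\varepsilon_i-\varepsilon_j\in T$ with $i>1$ and $j>r+1$. If $|C|=r+1$ and $z\geq2$, then $y(r-1)>y(r+2)$, and both $\varepsilon_r-\varepsilon_{r+1}$ and $\varepsilon_{r-1}-\varepsilon_{r+2}$ have product $\geq4$ with $\tau$.*

(iii) *Let $C$ be of type $D_n$, with $B\cap C$ consisting of its first vertex $b$. Then $(\tau,\alpha_b)=|T_C|+1$, or else $(\tau,\alpha_b)=|T_C|=2n-2$.*

(iv) *Let $C$ be of type $D_n$, $n\ge5$, with $B\cap C$ consisting of its second vertex $b$, and let $b'$ be its third vertex. Suppose $(\tau,\alpha_b)=n+1$. Then either $|T_C|=n$, or $|T_C|\le2n-3$ and the test vector $h=2\alpha_b+\alpha_{b'}$ has $(\tau,h)=2n+2$.*

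*Proof.* (i) and (iii) are immediate in coordinates.

In (ii), if $y(1)<y(r+1)$, then $y$ preserves $\{1,\dots,y(1)\}$, contradicting $C\subset\Sigma$. So $\alpha\in T$, and the rest is a count of inversions.

In (iv), $v=y^{-1}\rho$ is a signed permutation of $(n-1,\dots,0)$ with $v_1>v_2$, $v_3>\dots>v_{n-1}>|v_n|$ and $v_3-v_2=n$. Also $v_1\ne n-1$, because $C\subset\Sigma$. This forces $v_3=n-1$ and $v_2=-1$, whence $|T_C|\le2n-3$. Either $v_1=n-2$ and $|T_C|=n$, or $v_4=n-2$ and $(\tau,\alpha_b+\alpha_{b'})=n+1$. ∎

Call an admissible pair *bad* if $\ell<m$. We show by induction on $\ell$ that a bad pair is one of the two in Theorem 2.3. Let $(S,T)$ be bad. Put $\delta=1$ if $1\in B$, and $\delta=0$ otherwise. Since $d_1\geq2$ when $1\in B$, the set $B$ does not contain both $1$ and $3$. Lemma 3.1(i) is used below without further mention.

**Step 1: $4\notin B$.** Suppose $4\in B$, and let $C$ be its component. A root of $U$ adjacent to $B\cap C$ lies on one leg of the diagram and is adjacent to only one vertex of $B\cap C$. It is determined by its outer end, which is not in $C$. Hence $h=\sum_{b\in B\cap C}\alpha_b$ has values $\le1$, and
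$$|C|+|B\cap C|\le(\tau,h)\le8-|C| .$$
So $|C|\le3$ and $|B\cap C|\le2$, which gives $|T_C|\le|C|+|B\cap C|\le(\tau,h)$.

A similar count shows that any other component $C_1$ lies on a leg with at least $2|C_1|+1$ vertices. So it is a single vertex $b\ge6$. There is at most one such component, since $6,8\in B$ would give $d_8\le1$. If it exists, $S$ has two roots adjacent to $b$, and $h$ is nonzero on at most one of them. Thus $\ell\ge m$, a contradiction.

**Step 2: $B$ has at most one vertex $\ge5$.** Otherwise the inequalities $d_b\ge2$ force $B\cap\{5,\dots,8\}=\{5,b\}$, and force $S$ to contain both roots supported in $\{6,7,8\}\setminus\{b\}$ and adjacent to $b$.

If $b=7$, delete $[8]$ from $S$ and $[7]$ from $T$. If $b=8$ and $6\notin\Sigma$, delete $[7]$ from $S$ and $[8]$ from $T$. Either way we get a smaller bad pair with $5\in B$, against the induction hypothesis.

In the remaining cases $b\in\{6,8\}$, $7\notin\Sigma$, and $5,6$ lie in one component $C$. Put $k=|C|-1$ and $B'=B\cap C\cap\{1,2,3\}$. Let $S_0$ consist of the roots of $S$ supported in $\{1,\dots,4\}$, and let $\sigma_1$ be the sum of the other roots of $S$. Then $|S_0|\le\ell-2$, and at least $a=(\tau+\sigma_1,\alpha_5)$ roots of $S_0$ contain $4$.

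For $b=6$ we have $(\tau,\alpha_6)=2$ and $(\sigma_1,\alpha_5)=0$. For $b=8$ we have $(\sigma_1,\alpha_5)=-1$. In both cases (3.1) gives
$$a+\sum_{c\in B'}d_c\ge k+1+|B'|.$$
If $B'\neq\emptyset$, then $d_c\ge2$ leaves only $B'=\{c\}$ and $C=\{c,4,5,6\}$ with $c\in\{2,3\}$. The left side is then at most $4$ and the right side is $5$. So $B'=\emptyset$ and $a\ge k+1$.

If $k=1$, then $(S_0,T\setminus\{[56],\alpha_b\})$ is a smaller bad pair with $5\in B$, which is impossible. If $k\ge2$, counting the roots that contain $4$ gives $a\le7-2\delta-k$. So $k+\delta\le3$, and $m\le2k+1+\delta\le k+4$.

Badness now forces $|S_0|=k+1$, and forces $T$ to contain all $2k$ positive roots of $\Delta_C$ containing $5$. Then $(\tau+\sigma_1,[45])=a$ as well. So each of the $k+1\ge3$ roots of $S_0$ contains $4$ and is orthogonal to $\alpha_4$. But only $[234]$ and $[1234]$ have this property.

*Notation for the remaining steps.* Let $e$ be the vertex $\geq5$ of $B$, and let $C'$ be its component. If there is no such vertex, put $e=9$ and $C'=\emptyset$. Set
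$$T'=T_{C'},\quad m'=|T'|,\quad T_0=T\setminus T',\quad m_0=|T_0|,\quad B_0=B\cap\{1,2,3\}.$$
When Lemma 3.3(i) is applied to $C'$, the first row of $T'$ extends towards the vertex $8$, and $u$ denotes the number of rows ($u=0$ if $e=9$).

**Step 3: $C'\cap B_0=\emptyset$.** Suppose $b\in C'\cap B_0$. Put $t=8-\max C'$, so that $t\le8-e$. We apply (3.1) and Lemma 3.3(ii) to $C'$. When that lemma applies and $T=T'$, badness requires $z\ge2$, and in particular $t<8-e$.

- Let $2,3\in C'$. Then $d_b\geq2$ forces $b=2$ and $1\notin\Sigma$. We have $d_2\le e-4$, $d_e\le1+t$ and $|C'|=7-t$. So $e+2t\ge12$, which is impossible.
- Let $2\notin C'$ and $b=3$, so that $T=T'$ and $d_e\le1+t$. If $1\in C'$, then $d_3\le e-4$, and again $e+2t\ge12$. If $1\notin C'$, then $d_3\le e-3$ and $e+2t\ge10$, which forces $t=8-e$.
- Let $2\notin C'$ and $b=1$, so that $T=T'$. We have $d_1\le\binom{e-3}2$, $d_e\le e-3+t$ and $|C'|=7-t$. With $t<8-e$ this leaves $e=7$ and $t=0$. Then $z\ge2$ and $d_7\le4$ make $y(7),y(8),y(5),y(6)$ consecutive. As $y(1)>y(7)$, we get $y(1)=8$ and $y(2)=1$. Thus $(\tau,\alpha_1)=8>d_1$.
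- Let $3\notin C'$ and $b=2$, so that $|C'|=6-t$. If $\delta=1$, then $2\le d_2\le e-4$ and $d_e\le1+t$. This gives $e\ge6$ and $e+2t\ge11$, which is impossible. If $\delta=0$, then $T=T'$, $d_2\le2e-8$ and $d_e\le2+t$, so $t=7-e$. Now $z\ge2$ gives $d_e\ge4$, so $e=5$. The test vector $[5]+[456]$ has values $\le1$, and $\ell\ge8\ge m$.

Each case is contradictory.

**Step 4: $B_0\neq\emptyset$ and $4\notin C'$.** Otherwise either $T=T'$, or $T=T'\cup\{\alpha_1\}$ with $3\notin\Sigma$.

Suppose first that $C'$ is not a chain, so that $T=T'$. If $1\in C'$ then $d_e\le3$, against (3.1). So $C'=\{2,\dots,j\}$. For $j=e$, Lemma 3.3(iii) gives $\ell\ge m$. For $j>e$ we have $j\le d_e\le2^{e-4}+8-j$, so $e=7$, $j=8$ and $(\tau,\alpha_7)=8$. The test vector of Lemma 3.3(iv) has value $n_5$ and excess $\le5$. So either $m=7<\ell$, or $\ell\ge11\ge m$.

Hence $C'$ is a chain. By Lemma 3.3(i), $T'$ is not a hook, so $e\le7$. For $e=5,6$, inequality (3.1) gives $|C'|\le4,6$ respectively. The data for $h_e$ are as follows.

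| $e$ | value | excess at most | $z_0$ at most |
|---|---|---|---|
| 5 | $n_2+n_3+n_7$ | 2 | 0 |
| 6 | $n_4+n_8$ | 3 | 2 |
| 7 | $n_5$ | 5 | 0 |

If $\delta=1$, the excess is at most $1$, and $\ell\ge m'+1=m$. If $\delta=0$, two cases remain.

- Let $e=6$ and $z_0=2$, so that $T$ is the full $4\times3$ rectangle. Half the sum of its first column has product $14$ with $\tau$. Its value is $n_3$ or $\frac12n_1+n_2$, according as $2\in C'$ or $3\in C'$. The excess is at most $2$, so $\ell\ge12=m$.
- Let $e=7$. If $u=2$, then $(\tau,\alpha_7)=4=m$. If $3\le u\le6$, the test vector $\frac12([7]+[67]+[567])$ has value $\frac12n_4$ and excess $\le1$. Thus $\ell\ge\frac12(2+\kappa_3+3u)$, while $m\le4+\kappa_3(u-2)$. This gives $\ell\ge m$ unless $T$ is the full $6\times2$ rectangle. In that case one third of the sum of the first column has value $n_2$, and gives $\ell\ge16-1>m$.

**Step 5: no root of $S$ is supported beyond $e$.** We now have $C'\subset\{5,\dots,8\}$. Admissibility at the box $(i,j)$ of $T'$ reads $a_i+c_j\ge\kappa_i+\kappa'_j$. Here $a_i$ depends only on the roots of $S$ supported before $e$, and $c_j$ is the number of roots of $S$ whose support starts at $e+j$.

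Delete from $S$ all roots supported beyond $e$. Replace the column lengths $\kappa'_j$ by the numbers $\max\{\kappa'_j-c_j,0\}$, rearranged in decreasing order. No row becomes longer, so the new pair is admissible, and it is still bad. If a root was deleted, the new pair is exceptional by induction. But then $\{e,\dots,8\}\subset\Sigma$, and $U$ had no root supported beyond $e$.

Let $h'$ be the sum of the first column of $T'$ (zero if $e=9$). It has value $n_{e-u}$, and $(\tau,h')=m'+u^2$. If $u\le1$, then $m'\le9-e$.

If $B_0\ne\{1\}$, all coefficients of roots in $U$ are at most $1$, so $m_0>u^2$. On the other hand, $u\ge3$ confines $T_0$ to $\Delta^+_{\{1,2,3,4\}}\setminus\{\alpha_4\}$, which has nine elements. Therefore
$$B_0\neq\{1\}\ \Longrightarrow\ u\le1,\ \text{ or }\ u=2\text{ and }m_0\ge5 .\tag{3.2}$$

**Step 6: $B_0\ne\{1\}$.** Suppose $B_0=\{1\}$, and let $C$ be the component of $1$.

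If $C$ is not a chain, then $m'\le2$, and (3.1) leaves $C=\{1,\dots,5\}$ or $\{1,\dots,6\}$. The test vector $[1234]+[1345]=2\varpi_1-\varpi_6$ has product $\ge1$ with all roots of $T_0$, and product $2$ with at least five of them. Its excess is at most $3$. So $\ell\ge m_0+2\ge m$.

So $C$ is a chain with $k=m_0$ vertices, and $u\ge1$ by Lemma 3.3(i). Since $\operatorname{ex}(h')\le\binom u2$, we have $k>\binom{u+1}2$. This leaves $u=1$ with $k\ge2$, or $u=2$ with $k=4$.

- If $u=1$, the test vector $\frac12([1]+[13]+\alpha_e)$ has value $\frac12(n_4+n_{e-1})$. Its excess is at most $\frac12(e-5)\le\frac12(4-m')$. So $\ell\ge m-\frac12$.
- If $u=2$, let $\tau_0$ be the sum of $T_0$, so that $(\tau,\tau_0)=20$. For $C=\{1,2,3,4\}$, the vector $\frac12\tau_0$ has value $n_5$. It gives $\ell\ge9>m$ if $e=7$, and $\ell\ge7>m$ if $e=8$. For $C=\{1,3,4,5\}$ we have $e=8$ and $m=6$. The vector $\frac13\tau_0$ has value $\frac13(2n_2+n_6)$ and gives $\ell\ge\frac{19}3$.

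Both cases contradict badness.

**Step 7: $B_0\ne\{3\}$.** Suppose $B_0=\{3\}$, and let $C$ be the component of $3$.

If $(\tau,\alpha_3)=m_0+1$, use $\alpha_3+h'$. It has value $n_1+n_4+n_{e-u}$ and excess $\le2u$, so $\ell\ge m+(u-1)^2$. Hence $(\tau,\alpha_3)\ne m_0+1$.

There are $2e-7$ positive roots adjacent to $3$ whose support avoids $B$. Discarding those in $\Delta_C$ and applying (3.1) leaves three possibilities.

- $C=\{2,3,4,5\}$, with $d_3\le2e-11$. Lemma 3.3(iii) gives $(\tau,\alpha_3)=m_0=6$. So $e=9$ and $\ell\ge m$.
- $C=\{1,\dots,5\}$, with $e=9$ and $(\tau,\alpha_3)=6$. The test vector of Lemma 3.3(iv) has value $n_2+n_5$ and excess $\le3$. So $\ell\ge9>m$.
- $C$ is a chain with $|C|\le e-4$, and $T_0$ is not a hook.

In the last case, $h_3=[3]+[134]$ has product $m_0+4$ with $\tau$ and value $n_2+n_5$. Its excess is at most $e-5$, and at most $e-6$ if $5\in C$. This gives $\ell\ge m$ when $u\le1$. Otherwise (3.2) forces $|C|=4$, $e=8$ and $m'=2$, and only $C=\{1,2,3,4\}$ remains. There $\frac12([3]+[34]+[234])$ has value $n_5$. Its product with $\tau$ is $7$ for $m_0=5$ and $\frac{15}2$ for $m_0=6$. So again $\ell\ge m$.

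**Step 8: the component of $2$.** We now know that $2\in B$. If $4\notin\Sigma$, then $(S,T\setminus\{\alpha_2\})$ is admissible in type $A_7$, and the strict inequality of §3.2 gives $\ell\ge m$ (the case $m=1$ being trivial). So the component $C$ of $2$ contains $4$. We show that $B\cap C=\{2\}$. Put $c=e-1-\max C$.

*Suppose $B\cap C=\{2,3\}$.* Then $d_2\le c$ and $d_3\le c+1$, with $d_3\le c$ if $1\in C$.

If $5\in C$, then (3.1) forces $C=\{2,3,4,5\}$ and $c=3$. In $D_4$ write $\alpha_2,\alpha_3=\varepsilon_3\pm\varepsilon_4$ and $v=y^{-1}\rho$. Then $v_1>v_2>v_3$, $v_3<-|v_4|$ and $v_1\neq3$. So $v_3=-3$ and $(\tau,\alpha_2+\alpha_3)=8>d_2+d_3$.

Hence $C$ is a chain, and Lemma 3.3(ii) applies with $\alpha=[234]$. If $z=0$, then $[234]+h'$ has value $n_1+n_5+n_{e-u}$ and excess $\le2u$, so $\ell\ge m+(u-1)^2$.

If $z\ge1$, then $1\in C$ and $y(4)<y(5)<y(3)$. For $e\le8$, (3.1) would force $y(1)-y(2)=y(3)-y(4)=2$, which is impossible for such a permutation of five letters. So $e=9$, and badness requires $z=2$. Then $[3]+[134]$ has value $n_5$ and gives $\ell\ge8\ge m$.

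*Suppose $B\cap C=\{1,2\}$.* Then $d_1\le c$ and $d_2\le2c$.

If $5\in C$, then (3.1) forces $C=\{1,\dots,5\}$ and $e=9$. In $D_5$ write $\alpha_1=\varepsilon_1-\varepsilon_2$, $\alpha_2=\varepsilon_4+\varepsilon_5$ and $v=y^{-1}\rho$. We have
$$v_2>v_3>v_4>v_5,\qquad 1\le v_2-v_1\le2,\qquad-5\le v_4+v_5<0 .$$
Moreover $5\in\Sigma$ gives $v_4<0$, and $3\in\Sigma$ gives $(v_1,v_2)\ne(3,4)$. So $v$ is $(2,4,0,-1,-3)$ or $(2,3,0,-1,-4)$. In both cases $(\tau,\alpha_2)=m$, so the pair is not bad.

Hence $C$ is the chain $1,3,4,2$. Lemma 3.3(ii) gives $\ell\ge m_0+1$, so $m'\ge2$ and $c\le3$. From $y(1)-y(2)\le2$ and $y(1)>y(5)$ we get $y=31452$, $32451$ or $42351$. Each of these requires $c=3$. Thus $e=8$ and $u=m'=2$, and (3.2) excludes $31452$.

For $y=32451$, the vector $\frac12([2]+[24]+[234])$ has value $n_5$ and gives $\ell\ge7=m$. For $y=42351$, the vector $[1]+[13]+h'$ has value $n_4+n_6$ and gives $\ell\ge12-4=m$.

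**Step 9: the two exceptions.** We have $B\cap C=\{2\}$ and $m_0=|T_C|+\delta$.

Suppose $C$ is not a chain. Then $\delta=0$ and $m'\le2$. By (3.1), $C$ is of type $D_4$, $D_5$ or $D_6$. Consider
$$h=[234]+[245]=2\varpi_2-\varpi_1-\varpi_6 .$$
It has product $2$ with at least four roots of $T_C$. Its product with every root of $T_C$ is at least $1$, unless $T_C$ consists of all fifteen roots of $D_6$ containing $2$, in which case $(\tau,h)=20$. So $(\tau,h)\ge m_0+4$ in all cases. Since $\operatorname{ex}(h)\le e-6$, and $m'=0$ when $e=9$, we get $\ell\ge m$.

So $C$ is a chain with end $2$ and $k\ge2$ vertices, and $m=k+\delta+m'$. Lemma 3.3(i) gives $\ell\geq k+1$, so $m'\ge1$. If $u=2$ then $m_0\le4$, so (3.2) gives $u=1$. Also $e\ge6$, since $4\in C$.

The test vector $\frac12([2]+[24]+\alpha_e)$ has value $\frac12(n_3+n_5+n_{e-1})$ and excess at most $1-\frac12\delta$. Therefore
$$k+\tfrac12(m'+\delta+1)\le\ell\le k+m'+\delta-1,$$
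so $m'+\delta\ge3$. We have $m'\le9-e\le3$. The case $m'=3$, $\delta=1$ is impossible, because then $d_6\le3<(\tau,\alpha_6)$. Hence $m'+\delta=3$ and $\ell=k+2\ge4$. Equality holds in Lemma 3.1(i), so every root of $S$ satisfies
$$n_3+n_5+n_{e-1}\ge2 .$$

If $\delta=0$, then $e=6$, and the only such roots are the four in $S_a$. So $k=2$ and $(S,T)=(S_a,T_a)$.

If $\delta=1$, then $m'=2$ and $e\le7$. For $e=6$ there are only three such roots. For $e=7$ they are the four in $S_b$. So $k=2$ and $(S,T)=(S_b,T_b)$.

This completes the proof of Theorem 2.3. ∎
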